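\documentclass[11pt]{article}
\usepackage{amsfonts,mathrsfs,amssymb,amsthm,amsmath}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\add}{{\rm add}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Modcat}{\mbox{{\rm -Mod}}}
\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\Df}[1]{{\mathscr D}^-(#1)}
\newcommand{\Db}[1]{{\mathscr D}^b(#1)}
\newcommand{\C}[1]{{\mathscr C}(#1)}
\newcommand{\E}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\newcommand{\rHom}{{\mathbb R}{\rm Hom}}
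\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\begin{center}
{\Large\bf Exact subcategories, countably generated tilting modules\\[2pt] and derived kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen and Xi identified the kernel of the derived tensor functor of a good tilting module with the derived category of the exact category of modules in this kernel. We remove the assumption of goodness for tilting modules that are direct sums of countably generated modules, and thus for all tilting modules over countable rings. The identification holds for bounded-above complexes, and for all complexes if the module has finite flat dimension over its endomorphism ring. Neither restriction can be dropped. In particular, the identification fails for bounded complexes over an $\aleph_1$-generated $1$-tilting module.
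\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sect1}

Tilting theory compares a ring with the endomorphism ring of a suitable module. For a finitely generated tilting module the comparison is an equivalence of derived categories \cite{happel}. For an infinitely generated one the derived tensor functor usually has a nonzero kernel, and much work has gone into describing it (see \cite{BMT,yang,XC1,BaPa,XC2,XC3,PX}). In these descriptions the module is assumed to be good, or at least perfect over its endomorphism ring. This article is about what happens without that assumption.

We begin with the definitions. As usual, $\Add(T)$ and $\add(T)$ consist of the direct summands of arbitrary and of finite direct sums of copies of $T$, respectively.

\begin{Def}{\rm \cite{CT,AC,BMT}}
A left module $T$ over a ring $A$ is \emph{$n$-tilting} if

$(T1)$ $T$ has projective dimension at most $n$;

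$(T2)$ $\Ext^j_A(T,T^{(\alpha)})=0$ for all $j\ge1$ and all sets $\alpha$;

$(T3)$ there is an exact sequence $0\to A\to T_0\to\cdots\to T_n\to0$ with all $T_i\in\Add(T)$.

It is \emph{good} if the $T_i$ can be chosen in $\add(T)$.
\end{Def}

Let $B$ be the endomorphism ring of $T$, and put
$$G:=T\otimesL_B-:\D{B}\lra\D{A},\qquad \E:=\{Y\in B\Modcat\mid \Tor^B_i(T,Y)=0\mbox{ for all }i\ge0\}.$$
The inclusion of the exact category $\E$ induces a triangle functor $\iota:\D{\E}\to\D{B}$.

If $T$ is good, then $\D{B}$ is a recollement of $\Ker(G)$ and $\D{A}$, by Bazzoni, Mantese and Tonolo \cite{BMT}. The main theorem of Chen and Xi \cite[Theorem 1.2]{XC3} identifies the left term: $\iota$ is an equivalence from $\D{\E}$ onto $\Ker(G)$. Pan and Xu \cite{PX} recently extended this to tilting complexes, again under goodness. Nicol\'as and Saor\'in \cite{NS} showed that there are tilting modules which are not good, and that for them $G$ is never the quotient functor of a recollement. The identification of the kernel, however, makes sense for every $T$. Passing to an equivalent good module does not help here, since it changes both $B$ and $\Ker(G)$.

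Our main result extends the identification beyond good modules.

\begin{Theo}\label{main}
Let $A$ be a ring and $T$ a tilting $A$-module which is good or is a direct sum of countably generated modules.

$(1)$ The functor $\iota$ induces a triangle equivalence from $\{X\in\D{\E}\mid G(X)=0\}$ onto $\Ker(G)$, and triangle equivalences
$$\Df{\E}\lraf{\simeq}\Ker(G)\cap\Df{B},\qquad \Db{\E}\lraf{\simeq}\Ker(G)\cap\Db{B}.$$

$(2)$ If $T_B$ has finite flat dimension (for example, if $T$ is good or $B$ is left coherent), then $\iota$ is a triangle equivalence from $\D{\E}$ onto $\Ker(G)$.
\end{Theo}

The good case is the theorem of Chen and Xi, and the other case is new. In the new case $(T3)$ plays no role in $(1)$, and the module may be replaced by a complex. The general statement is Theorem \ref{general}, which also contains the equivalence of \cite{PX}.

One would like to have Theorem \ref{main} for every tilting module and for unbounded complexes. Our second result shows that this is false, and that countable generation is the optimal bound.

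\begin{Theo}\label{counter}
$(1)$ There are a ring $A$ and a $1$-tilting $A$-module $T$, both of cardinality $\aleph_1$, and a complex $Y\in\Ker(G)$ with cohomology in degrees $-1$ and $0$ only, such that $Y$ is not isomorphic in $\D{B}$ to any complex over $\E$. The functor $\Db{\E}\to\Ker(G)\cap\Db{B}$ is neither dense nor full.

$(2)$ There are a countable ring $A$, a countable $1$-tilting $A$-module $T$ and a complex over $\E$ which does not belong to $\Ker(G)$.
\end{Theo}

No additional set-theoretic axioms are used, and the projective dimension is minimal, since $0$-tilting modules are good. The theorem concerns the natural functor $\iota$; we make no claim about abstract equivalences.

The proofs in \cite{XC3,PX} obtain modules in $\E$ as cokernels of the unit maps $P\to\Hom_A(T,T\otimes_BP)$, for projective $P$. That these cokernels lie in $\E$ rests on the full faithfulness of $\rHom_A(T,-)$, which can fail without goodness \cite{NS}. We argue differently. If $P$ is a projective resolution of an object of $\Ker(G)$, then $T\otimes_BP$ is contractible. The contraction need not come from $P$, but it can be approximated by maps which do. In the countable case, a telescope of such approximations turns $P$ into a complex over $\E$. A filtration in the manner of Kaplansky \cite{Kap} reduces direct sums of countably generated modules to this case.

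Over countable rings no hypothesis on the tilting module is needed.

\begin{Koro}\label{countable}
If $A$ is countable, then the assertions of Theorem \ref{main} hold for every tilting $A$-module.
\end{Koro}

Moreover, one half of the recollement survives. Let $\E^\perp$ consist of the $B$-modules $M$ with $\Ext^i_B(X,M)=0$ for all $X\in\E$ and $i\ge0$, and let $\mathscr{D}^-_{\E^\perp}(B)$ consist of the objects of $\Df{B}$ with all cohomologies in $\E^\perp$.

\begin{Koro}\label{sod}
Let $T$ be a tilting module which is a direct sum of countably generated modules. Then $\E^\perp$ is an abelian subcategory of $B\Modcat$, and $\big(\Df{\E},\mathscr{D}^-_{\E^\perp}(B)\big)$ is a semi-orthogonal decomposition of $\Df{B}$.
\end{Koro}

The article is arranged in five sections. Section \ref{sect2} collects notation and known facts. Section \ref{sect3} introduces fillings of complexes and gives a criterion for $\iota$ to be an equivalence. Section \ref{sect4} proves Theorem \ref{main} and the corollaries, and Section \ref{sect5} proves Theorem \ref{counter}.

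\section{Preliminaries}\label{sect2}

Rings have an identity, and modules are left modules unless stated otherwise. Maps are composed from right to left. The endomorphism ring $B$ of an object $T$ acts on the right, so that $eBf=\Hom(Te,Tf)$ for idempotents $e,f\in B$.

\subsection{Complexes and localizing subcategories}

We write $\C{\mathcal C}$ for the category of complexes over an additive category $\mathcal C$, and $X^{\ge i}$, $X^{\le i}$ for the brutal truncations of a complex $X$. The symbols $\mathscr{D}^{\le i}(B)$ and $\mathscr{D}^{\ge i}(B)$ refer to cohomological degrees.

A complex $P$ of projective modules is \emph{dg-projective} if every chain map from $P$ to an exact complex is null-homotopic. Such complexes are closed under direct sums, cones and brutal truncations. They include the bounded-above and the contractible complexes of projective modules. They also include every union of a chain $0=P_0\subseteq P_1\subseteq\cdots$ of complexes whose factors have projective terms and zero differential. Each object of $\D{B}$ is isomorphic to a \emph{semi-free} complex. This is a complex with a homogeneous basis $(p_\lambda)_{\lambda\in I}$ and a function $\ell:I\to\NN$ such that $d(p_\lambda)\in\sum_{\ell(\mu)<\ell(\lambda)}Bp_\mu$.

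A \emph{localizing} subcategory is a full triangulated subcategory closed under isomorphisms and coproducts. We need three known facts.

\begin{Lem}\label{facts}
$(1)$ {\rm \cite[Theorems 2.2 and 3.1]{AJS}} If all terms of a direct system of complexes lie in a localizing subcategory of $\D{B}$, then so does its direct limit.

$(2)$ {\rm \cite[Theorem 7.1.1]{Krause}} Let $\KK$ be the kernel of a coproduct-preserving triangle functor $\D{B}\to\D{A}$. Each $Y\in\D{B}$ fits into a triangle $X\to Y\to Y'\to X[1]$ with $X\in\KK$ and $\Hom_{\D{B}}(\KK,Y')=0$.

$(3)$ {\rm \cite[p.~446]{Ri}} A full triangle functor with zero kernel is faithful.
\end{Lem}

\subsection{Derived categories of exact subcategories}

In this subsection and in Section \ref{sect3}, $\KK$ is a localizing subcategory of $\D{B}$ and $\E:=\KK\cap B\Modcat$. Then $\E$ is closed under extensions, direct sums and direct summands. Its derived category $\D{\E}$ is the Verdier quotient of the homotopy category by the exact complexes with cycles in $\E$. The categories $\Df{\E}$ and $\Db{\E}$ are full subcategories of $\D{\E}$ (see \cite{Keller}). Let $\iota:\D{\E}\to\D{B}$ be induced by the inclusion, and put $\mathscr{D}_{\KK}(\E):=\{X\in\D{\E}\mid\iota X\in\KK\}$.

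\begin{Lem}\label{exact}
$(1)$ Bounded-above complexes over $\E$ lie in $\KK$. If $X\in\C{\E}$ lies in $\KK$, then so does each $X^{\ge i}$.

$(2)$ $\Ker(\iota)=0$. Hence $\iota$ reflects isomorphisms.

$(3)$ An object of $\mathscr{D}_{\KK}(\E)$ with bounded-above (respectively, bounded) cohomology is isomorphic to an object of $\Df{\E}$ (respectively, $\Db{\E}$).
\end{Lem}

\begin{proof}
A bounded-above complex is the union of its bounded brutal truncations, so $(1)$ follows from Lemma \ref{facts}(1). Let $X\in\mathscr{D}_{\KK}(\E)$. If $H^i(X)=0$ for $i>m$, then $\Ker(d^m)\simeq X^{\ge m}[m]$ lies in $\E$. If $H^i(X)=0$ for $i<m$, then $\Coker(d^{m-1})\simeq X^{\le m}[m]$ lies in $\E$. Thus an exact complex over $\E$ has its cycles in $\E$, which gives $(2)$. The corresponding soft truncations of $X$ are complexes over $\E$, which gives $(3)$.
\end{proof}

\section{Fillings of complexes}\label{sect3}

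We now isolate the property of $\KK$ on which everything rests.

\begin{Def}
A \emph{filling} of a complex $P$ of $B$-modules is an exact sequence of complexes
$$0\lra P\lra W\lra F\lra0$$
with $W$ exact and $F\in\C{\E}$. It is \emph{projective} if $W$ is a contractible complex of projective modules. We denote by $\LL$ the full subcategory of $\D{B}$ of objects isomorphic to a dg-projective complex with a projective filling.
\end{Def}

A similar pushout to the one in the next proof is used, for the cokernel of the unit, in \cite{PX}.

\begin{Prop}\label{criterion}
Suppose that each object of $\KK$ is isomorphic to a dg-projective complex with a filling. Then $\iota$ induces triangle equivalences $\mathscr{D}_{\KK}(\E)\to\KK$ and $\mathscr{D}^*(\E)\to\KK\cap\mathscr{D}^*(B)$ for $*\in\{-,b\}$.
\end{Prop}

\begin{proof}
A filling of $P$ gives an isomorphism $\partial:F\to P[1]$ in $\D{B}$. So $\mathscr{D}_{\KK}(\E)\to\KK$ is dense.

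Let $f:P\to X$ be a chain map with $X\in\C{\E}$. The pushout of the filling along $f$ is an exact sequence $0\to X\to X'\to F\to0$, and $X'\in\C{\E}$. Its connecting morphism $\partial_f:F\to X[1]$ is therefore defined in $\D{\E}$, and $\iota(\partial_f)=f[1]\circ\partial$ by naturality.

Now let $X_1,X_2\in\mathscr{D}_{\KK}(\E)$, and let $\psi:X_1\to X_2$ be a morphism in $\D{B}$. Choose a quasi-isomorphism $f_1:P\to X_1$ with $P$ dg-projective and having a filling, and a chain map $f_2$ representing $\psi\circ f_1$. By Lemma \ref{exact}(2), $\partial_{f_1}$ is invertible, and $\iota(\partial_{f_2}\circ\partial_{f_1}^{-1})=\psi[1]$. So the functor is full, and it is faithful by Lemma \ref{facts}(3). The remaining equivalences follow from Lemma \ref{exact}(1) and (3).
\end{proof}

Projective fillings can be assembled from pieces.

\begin{Lem}\label{closure}
$(1)$ $\LL$ is a localizing subcategory of $\D{B}$.

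$(2)$ If $u:Q\to Q'$ is an injective chain map of dg-projective complexes and $\Coker(u)\in\C{\E}$, then $\Coker(u)\in\LL$.
\end{Lem}

\begin{proof}
$(1)$ Closure under shifts and coproducts is clear. Let $P'\subseteq W'$ and $P''\subseteq W''$ be projective fillings of dg-projective complexes, and let $P$ be the cone of a chain map $P''[-1]\to P'$. Then $P$ embeds in the cone of the composite $P''[-1]\to W'$, with cokernel $W'/P'$. This composite is null-homotopic, so its cone is isomorphic to $W'\oplus P''$. Hence $P$ embeds in $W'\oplus W''$, and the cokernel is an extension of $W''/P''$ by $W'/P'$.

$(2)$ The cone of $u$ is dg-projective and quasi-isomorphic to $\Coker(u)$. It embeds in the cone of $1_{Q'}$ with cokernel $\Coker(u)[1]$.
\end{proof}

\section{Tilting modules and derived kernels}\label{sect4}

Here we prove Theorem \ref{main} in a more general form.

\subsection{Derived functors induced by self-orthogonal complexes}

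Throughout this section, $T\in\D{A}$ is isomorphic to a bounded complex of projective modules, and
$$\Hom_{\D{A}}(T,T^{(\alpha)}[i])=0\quad\mbox{for all }i\ne0\mbox{ and all sets }\alpha.$$
For a module these are the conditions $(T1)$ and $(T2)$. Let $B$ be the endomorphism ring of $T$ in $\D{A}$, and let $G=T\otimesL_B-$, with right adjoint $\Psi=\rHom_A(T,-)$. For complexes these functors are defined through the dg endomorphism algebra of $T$, which is quasi-isomorphic to $B$ (see \cite[Section 1]{PX}). We have $G(B)=T$, and $G$ identifies the endomorphism rings of $B$ and $T$. We apply Section \ref{sect3} to $\KK:=\Ker(G)$.

\begin{Theo}\label{general}
Suppose that one of the following holds.

$(a)$ $T=\bigoplus_{v\in\mathcal V}T_v$, where either all $T_v$ are countably generated modules, or all $T_v$ are bounded complexes of countably generated projective modules.

$(b)$ $A$ lies in the thick subcategory of $\D{A}$ generated by $T$.

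\noindent Then $\iota$ induces triangle equivalences $\mathscr{D}_{\KK}(\E)\to\KK$ and $\mathscr{D}^*(\E)\to\KK\cap\mathscr{D}^*(B)$ for $*\in\{-,b\}$. If moreover $G(\mathscr{D}^{\ge0}(B))\subseteq\mathscr{D}^{\ge-m}(A)$ for some $m$, then $\mathscr{D}_{\KK}(\E)=\D{\E}$.
\end{Theo}

Case $(b)$ is due to \cite{XC3} for modules and to \cite{PX} for complexes.

For a complex $P$ of projective $B$-modules, let $\underline{G}P$ be the complex $(G(P^i))_{i\in\mathbb Z}$ over the additive category $\Add(T)$. For a module $T$ this is just $T\otimes_BP$. The first lemma is an argument of the kind used for weight complexes \cite{Bon}.

\begin{Lem}\label{contractible}
If $P$ is dg-projective and $G(P)=0$, then $\underline{G}P$ is contractible.
\end{Lem}

\begin{proof}
We first show that $\Psi G(\mathscr{D}^{\le0}(B))\subseteq\mathscr{D}^{\le0}(B)$. Let $Y$ be a complex of free modules in degrees $\le0$, and let $i>0$. Then $G(Y^{\ge-m})$ is a finite extension of objects $T^{(\alpha)}[j]$ with $j\ge0$, so $\Hom(T,G(Y^{\ge-m})[i])=0$. The upper bound for the cohomology of $G(Y^{\le-m-1})$ tends to $-\infty$ as $m$ grows. Since $T$ is a bounded complex of projective modules, $\Hom(T,G(Y^{\le-m-1})[i])=0$ for large $m$. Hence $H^i(\Psi GY)=\Hom(T,GY[i])=0$.

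Put $Z^i:=G(P^{\ge i}[i])$. There are triangles
$$Z^i\lraf{a_i}G(P^i)\lraf{b_i}Z^{i+1}\lra Z^i[1]$$
with $a_{i+1}\circ b_i=\pm G(d^i)$. As $G(P)=0$, we have $Z^i\simeq G(P^{\le i-1}[i-1])$, so $\Psi Z^i\in\mathscr{D}^{\le0}(B)$. The complex $P^{\ge i+1}[i+1]$ is dg-projective and concentrated in degrees $\ge0$. Therefore
$$\Hom(Z^{i+1},Z^i[1])\simeq\Hom(P^{\ge i+1}[i+1],\Psi Z^i[1])=0.$$
So all the triangles split, and $\underline{G}P$ is contractible.
\end{proof}

\begin{Lem}\label{approx}
Let $Q$ and $Q'$ be projective $B$-modules.

$(1)$ The map $\Hom_B(Q,Q')\to\Hom(GQ,GQ')$ is injective.

$(2)$ Given $h:GQ\to GQ'$ and $c:C\to GQ$ with $C$ compact in $\D{A}$, there is $h':Q\to Q'$ with $G(h')\circ c=h\circ c$.
\end{Lem}

\begin{proof}
We may assume $Q'=B^{(I)}$. Since $G$ preserves coproducts, the map $\Hom_B(Q,B)\to\Hom(GQ,T)$ is bijective. This gives $(1)$. For $(2)$, the morphism $h\circ c$ factors through $T^{I_0}$ for a finite subset $I_0\subseteq I$. The composite of $h$ with the projection onto $T^{I_0}$ equals $G(h')$ for some $h':Q\to B^{I_0}\subseteq Q'$, and this $h'$ is as required.
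\end{proof}

\subsection{Construction of fillings}

In this subsection we assume $(a)$. It is used through two properties.

$(C1)$ Every morphism from $T_v$ to a coproduct of objects $T_w$ factors through a countable subcoproduct.

$(C2)$ There are countably many morphisms $c_l:C_l\to T_v$ with $C_l$ compact, such that $H^*(T_v)$ is the sum of the images of the maps $H^*(c_l)$.

Both are clear for modules, with $C_l=A$. For complexes, $(C1)$ holds because morphisms are represented by chain maps. For $(C2)$, add a contractible complex to make the terms of $T_v$ free of countable rank. The result is a countable union of bounded subcomplexes with free terms of finite rank.

\begin{Lem}\label{telescope}
Let $P$ be a dg-projective complex such that $\underline{G}P$ is contractible and each $G(P^i)$ is a countable coproduct of objects $T_v$. Then $P\in\LL$.
\end{Lem}

\begin{proof}
Let $h$ be a contraction of $\underline{G}P$. Suppose that finitely many morphisms $c:C\to G(P^i)$ from compact objects are given, in various degrees $i$. By Lemma \ref{approx}(2), there is a graded map $h':P\to P$ of degree $-1$ such that $G(h')$ and $h$ agree on each $c$ and on each $G(d)\circ c$. Then
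$$\phi:=1-d\circ h'-h'\circ d$$
is a chain map homotopic to the identity, and $G(\phi^i)\circ c=0$ for each of the given $c$.

By $(C2)$, there is a sequence of morphisms $c_l:C_l\to G(P^{i_l})$ from compact objects whose images generate $H^*(G(P^i))$ for every $i$. Choose chain maps $\phi_1,\phi_2,\dots$ as above, one after the other, such that
$$G\big((\phi_m\circ\cdots\circ\phi_j)^{i_l}\big)\circ c_l=0\quad\mbox{for all }j\le m\mbox{ and }l\le m.$$
Let $F$ be the direct limit of $P\lraf{\phi_1}P\lraf{\phi_2}\cdots$. Then $F\simeq P$ in $\D{B}$, and there is the usual exact sequence
$$0\lra P^{(\NN)}\lra P^{(\NN)}\lra F\lra0.$$
Applying $G$ to it in degree $i$ gives $H^*(G(F^i))=\varinjlim H^*(G(P^i))$, which is zero by the choice of the $\phi_m$. So $F\in\C{\E}$, and Lemma \ref{closure}(2) applies.
\end{proof}

For $\mathcal U\subseteq\mathcal V$, let $e_{\mathcal U}\in B$ be the projection of $T$ onto $\bigoplus_{v\in\mathcal U}T_v$, and write $e_v$ for $e_{\{v\}}$.

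\begin{Lem}\label{limit}
If $\mathcal U$ is the union of a chain of subsets $\mathcal U_\beta$, then $Be_{\mathcal U}/\bigcup_\beta Be_{\mathcal U_\beta}\in\LL$.
\end{Lem}

\begin{proof}
The functor $G$ inverts the inclusion $\bigoplus_{v\in\mathcal U}Be_v\to Be_{\mathcal U}$ of projective modules. So its cokernel $L(\mathcal U)$ lies in $\E$, and hence in $\LL$ by Lemma \ref{closure}(2). This holds for every subset of $\mathcal V$. The module in question is the direct limit of the modules
$$Be_{\mathcal U}\Big/\Big(Be_{\mathcal U_\beta}+\bigoplus_{v\in\mathcal U}Be_v\Big)\simeq L(\mathcal U\setminus\mathcal U_\beta).$$
Now use Lemmas \ref{closure}(1) and \ref{facts}(1).
\end{proof}

\begin{Prop}\label{key}
Under $(a)$, we have $\KK\subseteq\LL$.
\end{Prop}

\begin{proof}
Let $P\in\KK$ be semi-free, with basis $(p_\lambda)_{\lambda\in I}$ and function $\ell$. By Lemma \ref{contractible}, $\underline{G}P$ has a contraction $h$. As a graded object, $\underline{G}P$ is the coproduct of objects $T_j$ indexed by $J:=I\times\mathcal V$, where $T_{(\lambda,v)}$ is a copy of $T_v$. For $J'\subseteq J$, put
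$$J'_\lambda:=\{v\mid(\lambda,v)\in J'\},\qquad P(J'):=\bigoplus_{\lambda\in I}Be_{J'_\lambda}\,p_\lambda.$$
This is a graded direct summand of $P$, and $G$ sends it to $\bigoplus_{j\in J'}T_j$.

Call $J'$ \emph{closed} if $G(d)$ and $h$ map $\bigoplus_{j\in J'}T_j$ into itself. In this case $P(J')$ is a subcomplex, by Lemma \ref{approx}(1). Unions of closed sets are closed, and by $(C1)$ each element of $J$ lies in a countable closed set. So there is a continuous chain $(J_\alpha)_{\alpha\le\rho}$ of closed sets with $J_0=\emptyset$, $J_\rho=J$ and all $J_{\alpha+1}\setminus J_\alpha$ countable. We prove by transfinite induction that $P_\alpha:=P(J_\alpha)$ lies in $\LL$, using Lemmas \ref{closure}(1) and \ref{facts}(1).

The complex $P_{\alpha+1}/P_\alpha$ has underlying graded module $P(J_{\alpha+1}\setminus J_\alpha)$. It is dg-projective, because $\ell$ filters it with factors having projective terms and zero differential. Moreover, $h$ induces a contraction of $\underline{G}(P_{\alpha+1}/P_\alpha)$. By Lemma \ref{telescope}, $P_{\alpha+1}/P_\alpha\in\LL$. This settles the successor step.

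Let $\alpha$ be a limit ordinal. Then $P':=\bigcup_{\beta<\alpha}P_\beta$ lies in $\LL$, but it may be smaller than $P_\alpha$. As a graded module,
$$P_\alpha/P'=\bigoplus_{\lambda\in I}\Big(Be_{(J_\alpha)_\lambda}\Big/\bigcup_{\beta<\alpha}Be_{(J_\beta)_\lambda}\Big)p_\lambda.$$
Again $\ell$ gives an exhaustive filtration whose factors have zero differential. These factors lie in $\LL$ by Lemma \ref{limit}. Hence $P_\alpha/P'\in\LL$, and so $P_\alpha\in\LL$.
\end{proof}

\subsection{Proofs of the main result and its corollaries}

\begin{proof}[Proof of Theorem \ref{general}]
We check the hypothesis of Proposition \ref{criterion}. In case $(a)$ it follows from Proposition \ref{key}.

In case $(b)$, $\Psi$ is fully faithful (\cite[Theorem 2.2]{BMT}, \cite{PX}). Let $P\in\KK$ be dg-projective, and put $W^i:=\Hom(T,G(P^i))\simeq\Psi G(P^i)$. The complex $W$ is contractible by Lemma \ref{contractible}. The unit $P^i\to W^i$ is injective, since the composite $B^{(\alpha)}\to\Hom(T,T^{(\alpha)})\to B^\alpha$ is injective. It is inverted by $G$, so its cokernel lies in $\E$. Thus $P\to W$ gives a filling.

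Finally, suppose that $G(\mathscr{D}^{\ge0}(B))\subseteq\mathscr{D}^{\ge-m}(A)$, and let $X\in\C{\E}$. By Lemma \ref{exact}(1), $G(X)\simeq G(X^{\ge i})\in\mathscr{D}^{\ge i-m}(A)$ for every $i$. Hence $G(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both parts follow from Theorem \ref{general}. For the examples in $(2)$, apply $\Hom_A(-,T)$ to $(T3)$. This gives a finite resolution of $T_B$ by the modules $\Hom_A(T_i,T)$. They are projective if $T$ is good. In general they are summands of products of copies of $B_B$, and hence flat if $B$ is left coherent, by Chase's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{countable}]
We show that each $n$-tilting $A$-module $T$ is a direct sum of countably generated modules. Let $\mathcal T$ be its tilting class, and let ${}^\perp\mathcal T$ consist of the modules $X$ with $\Ext^1_A(X,\mathcal T)=0$. By \cite{BS}, $\mathcal T=\{M\mid\Ext^1_A(\mathcal S,M)=0\}$ for a set $\mathcal S$ of modules having resolutions by finitely generated projective modules. Since $A$ is countable, we may take $\mathcal S$ countable.

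If $M$ is a countable module, then $\Ext_A^1(S,M)$ is countable for all $S\in\mathcal S$. By iterating universal extensions countably many times, we embed $M$ in a countable module $M'\in\mathcal T$ with $M'/M\in{}^\perp\mathcal T$. Starting from $M=A$ and repeating, we get an exact sequence $0\to A\to T'_0\to\cdots\to T'_n\to0$ of countable modules with $T_i'\in\mathcal T\cap{}^\perp\mathcal T=\Add(T)$. Then $T':=\bigoplus_iT'_i$ is a tilting module with $\Add(T')=\Add(T)$ (see \cite[Section 1]{BMT}). So $T$ is a summand of a direct sum of countable modules, and the claim follows from the theorem of Kaplansky and Walker \cite[Theorem 26.1]{AF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sod}]
Let $Y\in\mathscr{D}^{\le0}(B)$, and take the triangle $X\to Y\to Y'\to X[1]$ of Lemma \ref{facts}(2). By Proposition \ref{key}, $X$ is isomorphic to a dg-projective complex $P$ with a projective filling $0\to P\to W\to F\to0$. So $X\simeq F[-1]$, and the terms of $F$ lie in the class $\E_1$ of modules in $\E$ of projective dimension at most one.

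The complex $F^{\ge1}$ is quasi-isomorphic to the cone of $P^{\ge1}\to W^{\ge1}$, which is dg-projective and concentrated in degrees $\ge0$. Hence $\Hom(F^{\ge1}[-1],Y)=0$, and $X\to Y$ factors through $F^{\le0}[-1]\in\KK$. By the universal property of $X\to Y$, the object $X$ is a direct summand of $F^{\le0}[-1]$. In particular, $X$ and $Y'$ lie in $\Df{B}$. Taking $Y\in\KK$, we also see that $\KK\cap\Df{B}$ lies in the localizing subcategory generated by $\E_1$.

It follows that $\E^\perp=\{M\mid\Hom_B(\E_1,M)=0=\Ext^1_B(\E_1,M)\}$. This is an abelian subcategory by \cite[Proposition 1.1]{GL}. For $N\in\E_1$ and any complex $Z$ there are exact sequences
$$0\lra\Ext^1_B(N,H^{i-1}(Z))\lra\Hom_{\D{B}}(N,Z[i])\lra\Hom_B(N,H^i(Z))\lra0.$$
So $Z$ is right orthogonal to $\KK\cap\Df{B}$ if and only if all $H^i(Z)$ lie in $\E^\perp$. Finally, $\KK\cap\Df{B}\simeq\Df{\E}$ by Theorem \ref{main}.
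\end{proof}

\section{Counterexamples}\label{sect5}

Both parts of Theorem \ref{counter} come from one family of tilting modules over generalized Kronecker rings. They are built from universal extensions, like the tilting modules attached to universal localizations in \cite{AS}, but with small multiplicities.

\subsection{A family of tilting modules}

Fix a field $k$, commutative $k$-algebras $R_a$ and $R_b$, an element $t\in R_a$, a set $I$ not containing the symbols $0$ and $\infty$, and an $R_b$-$R_a$-bimodule $E$ which is free over $R_b$. Put
$$R:=R_a\times R_b,\qquad\Omega:=R_a^{(I)}\oplus R_b\oplus E,\qquad A:=\begin{pmatrix}R&0\\R\oplus\Omega&R\end{pmatrix},$$
where $\Omega$ is an $R$-bimodule in the evident way. An $A$-module $X=(X_1,X_2,\sigma,\mu)$ consists of two $R$-modules and $R$-linear maps $\sigma:X_1\to X_2$ and $\mu:\Omega\otimes_RX_1\to X_2$.

An $R$-module $M=(M_a,M_b)$ with an $R$-linear map $\delta:M\to\Omega\otimes_RM$ defines the $A$-module $\widetilde M:=(M,\Omega\otimes_RM,\delta,1)$. To give $\delta$ is to give three maps
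$$x=(x_\gamma)_{\gamma\in I}:M_a\to M_a^{(I)},\qquad s:M_b\to M_b,\qquad z:M_b\to E\otimes_{R_a}M_a.$$
Homomorphisms between such $A$-modules are the $R$-linear maps compatible with $x$, $s$ and $z$. If $M$ is projective over $R$, then $\widetilde M$ has the projective resolution
$$0\lra(0,M)\lraf{(1,-\delta)}(M,M\oplus\Omega\otimes_RM)\lra\widetilde M\lra0.$$
So $\rHom_A(\widetilde M,X)$ is the following complex in degrees $0$ and $1$:
\begin{equation}\label{rhom}
\Hom_R(M,X_1)\lra\Hom_R(M,X_2),\qquad\varphi\mapsto\sigma\circ\varphi-\mu\circ(1\otimes\varphi)\circ\delta.
\end{equation}

For $\beta\in I\cup\{0\}$, let $N_\beta$ be the $A$-module defined by $M=(R_a,0)$, with $x_\gamma=t$ if $\gamma=\beta$ and $x_\gamma=0$ otherwise. Let $N_\infty$ be defined by $M=(0,R_b)$ and $\delta=0$. All these modules are compact in $\D{A}$.

Let $\sC$ be the free $R_a$-module on the finite words $[w]$ in the alphabet $I$, and let $\epsilon:\sC\to R_a$ be the coefficient of the empty word $[\emptyset]$. For $c\in\sC$ and $\gamma\in I$, let $c\gamma$ be obtained by appending $\gamma$ to each word. This identifies $\sC^{(I)}$ with the span $\sC_+$ of the nonempty words. Define $x:\sC\to\sC_+$ by
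$$x[w]:=\begin{cases}0&\mbox{if }w=\emptyset,\\ {[w]}&\mbox{if }w\ne\emptyset\mbox{ has even length},\\ {[w]+t[w\gamma]}&\mbox{if }w\mbox{ has odd length and last letter }\gamma.\end{cases}$$
Let $\sD:=R_b[s,s^{-1}]/sR_b[s]$, and let $\epsilon':\sD\to R_b$ be the coefficient of $s^0$. We define three $A$-modules.
\begin{itemize}
\item $U$ is given by $(\sC,\ \sD\otimes_{R_b}E\otimes_{R_a}\sC)$, with $x$ as above, $s$ acting on $\sD$, and $z=\epsilon'\otimes1\otimes1$.
\item $V$ is given by $(0,\sD)$, with the natural action of $s$.
\item Write $U\oplus V=\widetilde M$. Let $\varepsilon:M\to R$ be $\epsilon$ on $\sC$, zero on $\sD\otimes E\otimes\sC$, and $\epsilon'$ on $\sD$. Then $Q:=(M,\ R\oplus\Omega\otimes_RM,\ (\varepsilon,\delta),\ (0,1))$.
\end{itemize}
Thus there is an exact sequence
\begin{equation}\label{Q}
0\lra(0,R)\lra Q\lra U\oplus V\lra0.
\end{equation}
Put $T:=Q\oplus U\oplus V$. Let $e,f\in B$ be the projections onto $U$ and $V$, and let $S:=eBe$. Put $v_0:=[\emptyset]$ and $v_\beta:=[\emptyset]+t[\beta]$ for $\beta\in I$.

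\begin{Lem}\label{family}
$(1)$ $T$ is a $1$-tilting module, and $\Hom_A(U\oplus V,Q)=0=\Hom_A(V,U)$. In particular, $fB=fBf$, and $b\mapsto ebe$ is a ring homomorphism $B\to S$.

$(2)$ $\rHom_A(N_\beta,T)\simeq\Hom_A(N_\beta,U)=R_av_\beta$ for $\beta\ne\infty$, and $\rHom_A(N_\infty,T)\simeq\Hom_A(N_\infty,V)=R_b$.

$(3)$ $S$ is the ring of $R_a$-linear endomorphisms of $\sC$ commuting with all $x_\gamma$, and $\varphi\mapsto\epsilon\circ\varphi$ is a bijection $S\to\Hom_{R_a}(\sC,R_a)$. Moreover, $fBf=R_b[[s]]$ and $eBf=\Hom_{R_b}(E\otimes_{R_a}\sC,R_b)[[s]]$, where $S$ acts through $\sC$.

$(4)$ For $Z\in\D{B}$, let $\overline Z$ be the cone of $Bf\otimesL_{fBf}fZ\to Z$. If $G(Z)=0$, then $R_av_\beta\otimesL_Se\overline Z=0$ for all $\beta\ne\infty$.
\end{Lem}

\begin{proof}
We first show that $\rHom_A(N_\beta,Q)=0$ for all $\beta$. For $\beta\ne\infty$, the map \eqref{rhom} is
$$\sC\lra R_a\oplus\sC_+=\sC,\qquad c\mapsto\big(\epsilon(c),\,x(c)-t\,c\beta\big),$$
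where $c\beta$ is read as zero if $\beta=0$. It equals $1+\nu$, where $\nu[w]=-t[w]\beta$ for $w$ of even length, and $\nu[w]=t[w\gamma]-t[w]\beta$ for $w$ of odd length with last letter $\gamma$. Then $\nu^2$ kills the words of even length, so $\nu^3=0$ and $1+\nu$ is bijective. For $\beta=\infty$, bijectivity follows from that of $(\epsilon',s):\sD\to R_b\oplus\sD$. The same computations, with the component $\varepsilon$ omitted, give $(2)$.

$(1)$ Filter $\sC$ by the spans $\sC_{\le m}$ of the words of length at most $m$, and $\sD$ by the kernels of the powers of $s$. This makes $U$ the union of a continuous chain whose factors are direct sums of modules $N_\beta$. The same holds for $V$, with $N_\infty$ only. Hence the stated Hom-groups vanish. By $(2)$ and compactness, $\Ext^1_A(N_\beta,T^{(\alpha)})=0$. Eklof's lemma and \eqref{Q} now give $\Ext^1_A(T,T^{(\alpha)})=0$. Also, $T$ has projective dimension at most one.

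Suppose that $\rHom_A(T,X)=0$. Then $X_2=0$ by \eqref{Q}, and so $X_1=0$ by \eqref{rhom}, because $R$ is a summand of $M$. If $\Ext^1_A(T,X)=0$, this applies to the quotient of $X$ by the trace of $T$. So the modules generated by $T$ are exactly those with $\Ext^1_A(T,X)=0$, and $T$ is $1$-tilting by \cite[Proposition 1.3]{CT}.

$(3)$ The maps $z\circ s^m$ on $\sD\otimes E\otimes\sC$ are jointly injective. So an endomorphism of $U$ has the form $(\varphi,1\otimes1\otimes\varphi)$, with $\varphi$ commuting with all $x_\gamma$. The submodule $U_0\subseteq U$ given by $(\sC,0)$ is filtered by modules $N_\beta$, so $\rHom_A(U_0,Q)=0$. By \eqref{rhom}, this yields the asserted bijection. A homomorphism from $U$ or $V$ to $V$ is an $R_b[s]$-linear map of the second components, and $\End_{R_b[s]}(\sD)=R_b[[s]]$. This gives the rest.

$(4)$ As an $S$-$B$-bimodule, $S=eB/eBf$, and $eBf\simeq eBf\otimesL_{fBf}fB$. Hence $S\otimesL_BZ\simeq e\overline Z$. Since $N_\beta$ is compact, $(2)$ gives $R_av_\beta\otimesL_BZ\simeq\rHom_A(N_\beta,GZ)=0$. It remains to note that $B$ acts on $R_av_\beta$ through $S$.
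\end{proof}

\begin{Rem}
Take $R_a=R_b=k$ countable, $I=\emptyset$ and $E=k^{(\NN)}$. Then $eBf=k[[s]]^{\NN}$ is a flat right $B$-module which is not finitely generated. So $\rHom_A(N_0,T)=eB/eBf$ is not perfect, and $T$ is not good. On the other hand, $N_0$, $N_\infty$ and $(0,R)$ generate the perfect complexes over $A$, and $\rHom_A(-,T)$ sends them to $eB/eBf$, to $fB/sfB$ and, by \eqref{Q}, to a perfect complex. Hence $T_B$ has finite flat dimension. Thus Theorem \ref{main}(2) does cover modules which are not good.
\end{Rem}

\subsection{An uncountably generated tilting module}

In this subsection, $k$ has cardinality $\aleph_1$, and
$$R_a=k[t],\qquad R_b=k,\qquad I=k\setminus\{0\},\qquad E=k[t,t^{-1}]/k[t].$$
Then $A$ and $T$ have cardinality $\aleph_1$, and $I\cup\{0\}=k$.

Each $\varphi\in S$ acts on $k[t]v_\beta$ by the scalar $\chi_\beta(\varphi)=\epsilon(\varphi(v_\beta))$. By Lemma \ref{family}(3), $\chi=(\chi_\beta)_{\beta\in k}$ is a surjective ring homomorphism from $S$ onto the commutative ring
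$$\Pi:=\Big\{(w_\beta)\in\prod_{\beta\in k}k[t]\ \Big|\ w_\beta\equiv w_0\bmod t\ \mbox{ for all }\beta\Big\}.$$
Since $t[\beta]=v_\beta-v_0$, the submodule $\sC_{\le1}$ is stable under $S$, and $S$ acts on it through $\Pi$. Therefore
$$X_0:=\Hom_k(E\otimes_{k[t]}\sC_{\le1},k)$$
is a $\Pi$-module. For a $k[t]$-module $N$, we write $N_{(\beta)}$ for $N$ with $\Pi$ acting through the coordinate $\beta$. As $v_\beta$ spans a direct summand of $\sC_{\le1}$, restriction to $E\otimes v_\beta$ gives a surjection $X_0\to k[[t]]_{(\beta)}$.

Choose $g\in S$ with $\chi_\beta(g)=\beta t$ for all $\beta\in k$. Since $t$ is central in $S$, we get a homomorphism from the polynomial ring $\Lambda:=k[t,g]$ to $S$. Let $\Sigma\subseteq\Lambda$ be the multiplicative set generated by $t$ and all $g-\beta t$ with $\beta\in k$.

The ring $\Pi_t:=\Pi[t^{-1}]$ contains $\prod_\beta k[t]$. In particular, it contains the idempotent $\pi_\beta$ supported at $\beta$, and $\Pi_t\pi_\beta=k[t,t^{-1}]_{(\beta)}$. The element $\chi(g-\beta t)$ is the product of $1-\pi_\beta$ with a unit of $\Pi_t$. So for $\Pi_\Sigma:=\Pi\otimes_\Lambda\Lambda_\Sigma$ there is an exact sequence
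\begin{equation}\label{loc}
0\lra\bigoplus_{\beta\in k}\Pi_t\pi_\beta\lra\Pi_t\lra\Pi_\Sigma\lra0.
\end{equation}

\begin{Lem}\label{local}
If $Z\in\D{\Pi}$ satisfies $k[t]_{(\beta)}\otimesL_\Pi Z=0$ for all $\beta\in k$, then the elements of $\Sigma$ act invertibly on $H^*(Z)$.
\end{Lem}

\begin{proof}
The ideal $\mathfrak m:=t\prod_\beta k[t]$ of $\Pi$ satisfies $\mathfrak m^2\subseteq t\Pi$, and $\Pi/\mathfrak m=k[t]_{(0)}/(t)$ is a field. So $\Pi/t\Pi$ is an extension of two direct sums of copies of $\Pi/\mathfrak m$, and $\Pi/t\Pi\otimesL_\Pi Z=0$. As $t$ is not a zero divisor, it acts invertibly on $H^*(Z)$. Moreover, $\pi_\beta H^*(Z)=H^*(k[t,t^{-1}]_{(\beta)}\otimesL_\Pi Z)=0$. Now apply \eqref{loc}.
\end{proof}

The uncountability of $k$ enters in the next lemma.

\begin{Lem}\label{ext2}
Let $J:=k\times\NN$. Then $\Ext^2_\Pi(\Pi_\Sigma,X_0^{(J)})\ne0$.
\end{Lem}

\begin{proof}
The module $\Pi_t$ has projective dimension at most one. For any $\Pi$-module $N$, the group $\Ext^1_\Pi(\Pi_t,N)$ is the cokernel of
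$$N^{\NN}\lra N^{\NN},\qquad(y_m)\mapsto(y_m-ty_{m+1}).$$
For $N=k[[t]]_{(\beta)}^{(\NN)}$ this cokernel is nonzero, as the sequence of standard basis vectors is not in the image. The element $t(1-\pi_\beta)\in\Pi$ kills this $N$ and acts invertibly on $\Pi_t(1-\pi_\beta)$. Hence $\Ext^1_\Pi(\Pi_t\pi_\beta,N)\ne0$. Since $\Ext^1_\Pi(\Pi_t\pi_\beta,-)$ is right exact, we can choose
$$0\ne\eta_\beta\in\Ext^1_\Pi\big(\Pi_t\pi_\beta,X_0^{(\{\beta\}\times\NN)}\big)\subseteq\Ext^1_\Pi\big(\Pi_t\pi_\beta,X_0^{(J)}\big).$$
By \eqref{loc}, there is an exact sequence
$$\Ext^1_\Pi(\Pi_t,X_0^{(J)})\lra\prod_{\beta\in k}\Ext^1_\Pi(\Pi_t\pi_\beta,X_0^{(J)})\lra\Ext^2_\Pi(\Pi_\Sigma,X_0^{(J)}).$$
Each class in the first group comes from $X_0^{(J_0)}$ for a countable subset $J_0\subseteq J$, and $J_0$ misses $\{\beta\}\times\NN$ for some $\beta$. So $(\eta_\beta)$ is not in the image of the first map.
\end{proof}

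\begin{proof}[Proof of Theorem \ref{counter}(1)]
Consider the flat $B$-modules
$$F_a:=Be\otimes_\Lambda\Lambda_\Sigma,\qquad F_b:=\big(Bf\otimes_{k[[s]]}k((s))\big)^{(J)}.$$
We have $T\otimes_BF_b=0$, since $s$ is locally nilpotent on $V$. The module $T\otimes_BF_a=U\otimes_\Lambda\Lambda_\Sigma$ is a direct limit of copies of $U$. By Lemma \ref{family}(2),
$$\Hom_A(N_\beta,U\otimes_\Lambda\Lambda_\Sigma)=\Hom_A(N_\beta,U)\otimes_\Lambda\Lambda_\Sigma=0$$
for all $\beta$, because $g-\beta t$ kills $v_\beta$ when $\beta\in k$. As $U$ is filtered by the $N_\beta$, it has no nonzero map to this direct limit. So the limit is zero. Thus $F_a,F_b\in\E$.

By Lemma \ref{family}(3), $eF_b=\big(\Hom_k(E\otimes\sC,k)((s))\big)^{(J)}$. Taking the coefficient of $s^0$ and restricting to $E\otimes\sC_{\le1}$ gives a surjection of $S$-modules $eF_b\to X_0^{(J)}$. Since $\Lambda$ has global dimension two, the induced map
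$$\Ext^2_B(F_a,F_b)\simeq\Ext^2_\Lambda(\Lambda_\Sigma,eF_b)\lra\Ext^2_\Lambda(\Lambda_\Sigma,X_0^{(J)})\simeq\Ext^2_\Pi(\Pi_\Sigma,X_0^{(J)})$$
is surjective. By Lemma \ref{ext2}, there is $\xi\in\Ext^2_B(F_a,F_b)$ with nonzero image $\overline\xi$. Define $Y\in\Ker(G)$ by the triangle
$$F_b[1]\lra Y\lra F_a\lraf{\xi}F_b[2].$$

Suppose that $Y\simeq Y'$ with $Y'\in\C{\E}$. Then $Z:=Y'^{\ge0}$ lies in $\Ker(G)$ by Lemma \ref{exact}(1). The composite $q:Z\to Y\to F_a$ is surjective on $H^0$, and $\xi\circ q=0$. Consider the triangle
$$Z'\lra Z\lra\overline Z\lra Z'[1],\qquad Z':=Bf\otimesL_{k[[s]]}fZ.$$
Since $fF_a=0$, we have $\Hom(Z',F_a)=0$. So $q$ factors through a morphism $\overline q:\overline Z\to F_a$, and $\xi\circ\overline q$ factors through $Z'[1]$. Now $fF_b=k((s))^{(J)}$ is an injective $k[[s]]$-module and $H^{-1}(fZ)=0$. Hence
$$\Hom_{\D{B}}(Z'[1],F_b[2])\simeq\Hom_{\D{k[[s]]}}(fZ,fF_b[1])=0,$$
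and therefore $\xi\circ\overline q=0$.

Put $Z_\Pi:=\Pi\otimesL_Se\overline Z$. As $eF_a=S\otimes_\Lambda\Lambda_\Sigma$ is flat over $S$, the morphism $e\overline q$ induces $r:Z_\Pi\to\Pi_\Sigma$ in $\D{\Pi}$. By adjunction, $\overline\xi\circ r=0$. Since $H^0(q)$ is surjective, $1$ lies in the image of $H^0(r)$. By Lemmas \ref{family}(4) and \ref{local}, $\Sigma$ acts invertibly on $H^*(Z_\Pi)$, so
$$\Hom_{\D{\Pi}}(\Pi_\Sigma,Z_\Pi)\simeq H^0(Z_\Pi).$$
Consequently $r$ has a section, and $\overline\xi=0$. This is a contradiction.

Thus $Y$ is not isomorphic to a complex over $\E$. It follows that $\xi$ is not the image of a morphism in $\D{\E}$, since otherwise $Y$ would be the image of a shifted cone.
\end{proof}

\subsection{An unbounded complex outside the kernel}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Let $k$ be countable, and take
$$R_a=k,\qquad t=0,\qquad I=\emptyset,\qquad R_b=k\oplus\mathfrak n,\qquad E=R_b^{(\NN)},$$
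where $\mathfrak n^2=0$ and $\mathfrak n$ has a basis $n_0,n_1,\dots$ over $k$. Then $A$ and $T$ are countable, $S=k$, and $eBf=R_b[[s]]^{\NN}$.

Put $K:=k((s))$ and $\mathfrak r:=\mathfrak n((s))$, so that $\Gamma:=R_b((s))=K\oplus\mathfrak r$. As $\mathfrak r$ has infinite dimension over $K$, there is a $K$-linear isomorphism $\theta:\mathfrak r\to\mathfrak r\otimes_K\mathfrak r$. Let $P$ be the complex with $\Gamma\otimes_K\mathfrak r$ in every degree and with differential $\gamma\otimes y\mapsto\gamma\,\theta(y)$. It is exact, since the kernel and the image of the differential both equal $\mathfrak r\otimes_K\mathfrak r$.

Let $Z:=Bf\otimes_{fBf}P$. Its terms are direct sums of copies of the flat module $Bf[s^{-1}]$. They lie in $\E$ because $V[s^{-1}]=0$. Since $fZ=P$ is exact, we have $e\overline Z\simeq eZ$. The terms of $eZ$ are $L\otimes_K\mathfrak r$, where $L:=(eBf)[s^{-1}]\subseteq\Gamma^{\NN}$, and its boundaries lie in $L\mathfrak r\otimes_K\mathfrak r$.

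The element $m:=(n_0,n_1,\dots)\in L$ satisfies $m\mathfrak r=0$. It does not lie in $L\mathfrak r$, because the coordinates of an element of $L\mathfrak r$ span a finite-dimensional $K$-space, whereas the $n_i$ are linearly independent over $K$. So for $0\ne y\in\mathfrak r$, the element $m\otimes y$ is a cycle of $eZ$ which is not a boundary. Hence $e\overline Z\ne0$. Since $R_av_0=S$, Lemma \ref{family}(4) gives $G(Z)\ne0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AJS} {\sc L. Alonso Tarr\'io, A. Jerem\'ias L\'opez} and {\sc M. J. Souto Salorio}, Localization in categories of complexes and unbounded resolutions, \emph{Canad. J. Math.} \textbf{52} (2000) 225--247.

\bibitem{AF} {\sc F. W. Anderson} and {\sc K. R. Fuller}, \emph{Rings and categories of modules}, 2nd ed., Grad. Texts in Math. \textbf{13}, Springer, 1992.

\bibitem{AC} {\sc L. Angeleri H\"ugel} and {\sc F. U. Coelho}, Infinitely generated tilting modules of finite projective dimension, \emph{Forum Math.} \textbf{13} (2001) 239--250.

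\bibitem{AS} {\sc L. Angeleri H\"ugel} and {\sc J. S\'anchez}, Tilting modules arising from ring epimorphisms, \emph{Algebr. Represent. Theory} \textbf{14} (2011) 217--246.

\bibitem{BMT} {\sc S. Bazzoni, F. Mantese} and {\sc A. Tonolo}, Derived equivalence induced by infinitely generated $n$-tilting modules, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011) 4225--4234.

\bibitem{BaPa} {\sc S. Bazzoni} and {\sc A. Pavarin}, Recollements from partial tilting complexes, \emph{J. Algebra} \textbf{388} (2013) 338--363.

\bibitem{BS} {\sc S. Bazzoni} and {\sc J. \v{S}\v{t}ov\'i\v{c}ek}, All tilting modules are of finite type, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007) 3771--3781.

\bibitem{Bon} {\sc M. V. Bondarko}, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), \emph{J. K-Theory} \textbf{6} (2010) 387--504.

\bibitem{XC1} {\sc H. X. Chen} and {\sc C. C. Xi}, Good tilting modules and recollements of derived module categories, \emph{Proc. Lond. Math. Soc.} \textbf{104} (2012) 959--996.

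\bibitem{XC2} {\sc H. X. Chen} and {\sc C. C. Xi}, Good tilting modules and recollements of derived module categories, II, \emph{J. Math. Soc. Japan} \textbf{71} (2019) 515--554.

\bibitem{XC3} {\sc H. X. Chen} and {\sc C. C. Xi}, Symmetric subcategories, tilting modules, and derived recollements, \emph{Rev. Mat. Iberoam.} \textbf{39} (2023) 1771--1812.

\bibitem{CT} {\sc R. Colpi} and {\sc J. Trlifaj}, Tilting modules and tilting torsion theories, \emph{J. Algebra} \textbf{178} (1995) 614--634.

\bibitem{GL} {\sc W. Geigle} and {\sc H. Lenzing}, Perpendicular categories with applications to representations and sheaves, \emph{J. Algebra} \textbf{144} (1991) 273--343.

\bibitem{happel} {\sc D. Happel}, On the derived category of a finite-dimensional algebra, \emph{Comment. Math. Helv.} \textbf{62} (1987) 339--389.

\bibitem{Kap} {\sc I. Kaplansky}, Projective modules, \emph{Ann. of Math.} \textbf{68} (1958) 372--377.

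\bibitem{Keller} {\sc B. Keller}, Derived categories and their uses, in: \emph{Handbook of algebra}, vol.~1, North-Holland, 1996, 671--701.

\bibitem{Krause} {\sc H. Krause}, Localization theory for triangulated categories, in: \emph{Triangulated categories}, London Math. Soc. Lecture Note Ser. \textbf{375}, Cambridge University Press, 2010, 161--235.

\bibitem{NS} {\sc P. Nicol\'as} and {\sc M. Saor\'in}, Generalized tilting theory, \emph{Appl. Categ. Structures} \textbf{26} (2018) 309--368.

\bibitem{PX} {\sc S. Y. Pan} and {\sc H. B. Xu}, Recollements of derived categories from $n$-term big tilting complexes, arXiv:2608.19921 (2026).

\bibitem{Ri} {\sc J. Rickard}, Morita theory for derived categories, \emph{J. London Math. Soc.} \textbf{39} (1989) 436--456.

\bibitem{yang} {\sc D. Yang}, Recollements from generalized tilting, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012) 83--91.

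\end{thebibliography}}

\end{document}
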